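\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\kw}{K_{w*}}
\newcommand{\epten}{\tilde{\otimes}_\epsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\begin{center}
{\Large\bf Short proofs of $c_0$-saturation\\ for injective tensor products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give short proofs of two theorems of Leung: (1) the space $\kw(E',F)$ is $c_0$-saturated when $E$ is isomorphically polyhedral and $F$ is $c_0$-saturated; (2) the space $JH\epten JH$ is $c_0$-saturated, where $JH$ is Hagler's tree space. The proof of (2) needs no combinatorial selection of nodes and no earlier theorem about $JH$. It applies to every finite injective tensor power of $JH$.
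\end{abstract}

A Banach space is called {\em $c_0$-saturated}\/ when $c_0$ embeds into each of its infinite dimensional closed subspaces. Leung \cite{L1} proved two main results on tensor products of such spaces. The first concerns products with an isomorphically polyhedral factor \cite[Theorem 8]{L1}. The second, which takes up most of his paper, says that $JH\epten JH$ is $c_0$-saturated \cite[Theorem 18]{L1}. We reprove both. In \S1 we collect two lemmas on spaces that do not contain $c_0$. In \S2 we deduce the first theorem from them. In \S3 we prove the second, for any finite number of factors. The case of one factor is due to Hagler \cite{H}, and is obtained along the way.

Leung's proof of the second theorem, the only one known to us, reduces to block diagonal sequences of operators. It then runs two nested diagonal extractions, based on Hagler's strongly incomparable sequences of nodes, and ends with Elton's extremal criterion \cite{E}. We replace the sequence by an ultrafilter along which {\em all}\/ rows and columns of the tensors tend to zero in norm. Leung's estimate for diagonal sets then shows that these tensors can only stay large near finitely many rows and columns, and a compactness argument produces $c_0$. The extractions, the block decomposition and the perturbation arguments are no longer needed.

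Spaces are real, subspaces are closed, and $U_E$ is the closed unit ball of $E$. A {\em boundary}\/ of $E$ is a set $W\subseteq U_{E'}$ such that for each $x\in E$ some $w\in W$ has $|w(x)|=\|x\|$. We use two textbook facts.
\begin{itemize}
\item[(K)] (Kato; \cite[Proposition 2.c.5]{LT}) A finite sum of strictly singular operators is strictly singular. Here an operator is {\em strictly singular}\/ if it is bounded below on no infinite dimensional subspace.
\item[(BP)] (Bessaga and Pe\l czy\'nski; \cite[Proposition 2.e.4]{LT}) In a Banach space not containing $c_0$, if $\sup_n\max_\pm\|\sum_{i\le n}\pm z_i\|<\infty$, then $\sum z_i$ converges unconditionally.
\end{itemize}
The only specialized result we quote is Fonf's theorem on countable boundaries. It enters in \S2, as it does in \cite{L1}, and is not used in \S3.

\section{Spaces without copies of $c_0$}

The first lemma is a standard reduction; compare \cite[Proposition 3.5]{C}, where it is used for projective tensor products.

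\begin{lem}\label{ss}
Let $Z$ be an infinite dimensional Banach space not containing $c_0$, and let $R_i:Z\to F_i$, $1\le i\le k$, be operators into $c_0$-saturated spaces. Then $\inf_{\|z\|=1}\sum_{i\le k}\|R_iz\|=0$.
\end{lem}

\begin{proof}
If $R_i$ were bounded below on an infinite dimensional subspace, that subspace would contain $c_0$. So each $R_i$ is strictly singular. By (K), so is $(R_1,\dots,R_k):Z\to F_1\oplus\dots\oplus F_k$, which is therefore not bounded below.
\end{proof}

The next lemma is a form of a theorem of Fonf \cite{F2}: a boundary of a space not containing $c_0$ is never an increasing countable union of non-norming sets. It is closely related to Elton's criterion. We include a proof.

\begin{lem}\label{thick}
Let $Z$ be a Banach space not containing $c_0$, and let $q_1\le q_2\le\cdots$ be seminorms on $Z$. Suppose that $Z$ has a boundary each of whose members $b$ satisfies $|b|\le Cq_k$ on $Z$ for some $C$ and $k$, which may depend on $b$. Then $\inf_{\|z\|=1}q_k(z)>0$ for some $k$.
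\end{lem}

\begin{proof}
If not, choose unit vectors $z_n$ with $q_n(z_n)\le4^{-n}$. By the intermediate value theorem we can choose $t_1,t_2,\ldots\in[0,1]$ successively so that
\[ \max_\pm\Big\|\sum_{i\le n}\pm t_iz_i\Big\|=1-2^{-n}\qquad(n\ge1). \]
By (BP), the series $\sum\pm t_iz_i$ converge, uniformly in the choice of signs. Their sums thus form a compact set on which the supremum of the norm is $1$. Let $z$ be such a sum with $\|z\|=1$. Take $b$ in the boundary with $|b(z)|=1$, say $|b|\le Cq_k$. For every $n\ge k$,
\[ 1=|b(z)|\le1-2^{-n}+\sum_{i>n}|b(z_i)|\le1-2^{-n}+C4^{-n}. \]
This is false for large $n$.
\end{proof}

\begin{cor}\label{count}
Let $R_k:X\to F_k$, $k\ge1$, be operators of norm at most $1$ from a Banach space $X$ into $c_0$-saturated spaces. If for each $x\in X$ there is a $k$ with $\|R_kx\|=\|x\|$, then $X$ is $c_0$-saturated.
\end{cor}

\begin{proof}
Suppose that $Z\subseteq X$ is an infinite dimensional subspace not containing $c_0$. The functionals $y'\circ R_k$, with $k\ge1$ and $y'\in U_{F_k'}$, form a boundary of $Z$. So Lemma \ref{thick} applies to $q_k(z)=\sum_{i\le k}\|R_iz\|$, and its conclusion contradicts Lemma \ref{ss}.
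\end{proof}

Taking the coordinate projections for the $R_k$, we see in particular that a $c_0$-sum of $c_0$-saturated spaces is $c_0$-saturated.

\section{Tensor products with a polyhedral factor}

Let $\B(E_1,\dots,E_d)$ be the Banach space of $d$-linear forms on $E_1'\times\dots\times E_d'$ that are jointly weak* continuous on $U_{E_1'}\times\dots\times U_{E_d'}$, normed by the supremum over this compact set. The injective tensor product $E_1\epten\cdots\epten E_d$ is the subspace generated by the elementary tensors. Fixing one variable of a form gives a form of the same kind in the remaining variables. Also $\B(E)=E$, by the Krein--\v Smulian theorem.

We write $\kw(E',F)$ for the space of compact operators $T:E'\to F$ that are weak*-to-weak continuous. Such a $T$ is weak*-to-norm continuous on $U_{E'}$. Hence, by associating to $T$ the form $(x',y')\mapsto\langle Tx',y'\rangle$, we have isometric inclusions
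\[ E\epten F\subseteq\kw(E',F)\subseteq\B(E,F). \]

Recall that $E$ is {\em polyhedral}\/ if each of its finite dimensional subspaces has a polytope as unit ball, and {\em isomorphically polyhedral}\/ if this holds for some equivalent norm. The following result is from \cite{F1}; another proof is in \cite{V}.

\begin{thm}[Fonf]\label{fonf}
A separable polyhedral Banach space has a countable boundary.
\end{thm}

For two factors, the next observation corresponds to \cite[Lemma 5]{L1}.

\begin{lem}\label{prod}
Let $W_j$ be a boundary of $E_j$ for $1\le j\le d$, and let $u\in\B(E_1,\dots,E_d)$. Then $\|u\|=|u(w_1,\dots,w_d)|$ for some $w_j\in W_j$.
\end{lem}

\begin{proof}
By compactness, $|u|$ takes the value $\|u\|$ at a point of the product of the dual balls. With all variables but the $j$th fixed, $u$ is an element of $E_j$. So the $j$th coordinate of the point can be replaced by a member of $W_j$ without decreasing $|u|$. Do this for $j=1,\dots,d$ in turn.
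\end{proof}

\begin{thm}[Leung]\label{poly}
If $E$ is isomorphically polyhedral and $F$ is $c_0$-saturated, then $\kw(E',F)$ is $c_0$-saturated.
\end{thm}

\begin{proof}
We may assume that $E$ is polyhedral, and it is enough to show that each separable subspace $X$ of $\kw(E',F)$ is $c_0$-saturated. The adjoints of the operators in $X$ are compact maps from $F'$ into $E$, so their ranges lie in one separable subspace $G$ of $E$. For $T\in X$, the vector $Tx'$ depends only on $x'|_G$, so we may regard $X$ as a subspace of $\kw(G',F)$. Let $(w_k)$ be a countable boundary of $G$, given by Theorem \ref{fonf}. By Lemma \ref{prod}, applied to the boundaries $(w_k)$ and $U_{F'}$, each $T\in X$ satisfies $\|T\|=\|Tw_k\|$ for some $k$. Now apply Corollary \ref{count} with $R_kT=Tw_k$.
\end{proof}

Leung's result on vector valued continuous functions \cite[Corollary 9]{L1} follows in the same way.

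\begin{cor}
Let $K$ be compact Hausdorff. If $C(K)$ and $E$ are $c_0$-saturated, then so is $C(K,E)$.
\end{cor}

\begin{proof}
Let $X$ be a subspace of $C(K,E)$ with a dense sequence $(f_n)$. The map $t\mapsto(f_n(t))_n$ sends $K$ onto a compact metrizable space $L$, and $X$ is isometric to a subspace of $C(L,E)$. If $L$ were uncountable, it would map continuously onto $[0,1]$, and $C[0,1]$ would embed into $C(K)$, which is impossible. So $L$ is countable, and Corollary \ref{count} applies to the evaluations at its points.
\end{proof}

\section{The tensor powers of $JH$}

A {\em node}\/ is a finite sequence $\phi$ of zeros and ones, of length $|\phi|\ge0$. A {\em branch}\/ is an element $\gamma$ of the Cantor space $\Gamma=\{0,1\}^{\mathbb N}$. It {\em passes through}\/ its initial segments, and for these we write $\phi\in\gamma$. For a finitely supported real function $x$ on the nodes and $0\le m<n\le\infty$, put
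\[ \gamma[m,n)(x)=\sum_{\phi\in\gamma,\ m\le|\phi|<n}x(\phi). \]
The space $JH$ is the completion of these functions under the norm
\[ \|x\|=\sup\sum_{i=1}^r\big|\gamma_i[m,n)(x)\big|. \]
The supremum is over all $m<n\le\infty$ and all branches $\gamma_1,\dots,\gamma_r$ passing through distinct nodes of length $m$. This is the usual definition by admissible families of segments, since two segments with the same initial and final levels are disjoint exactly when their first nodes differ. For such branches we have, in $JH'$,
\begin{equation}\label{signs}
\Big\|\sum_{i=1}^r\pm\gamma_i[m,n)\Big\|\le1 .
\end{equation}
We identify a node $\phi$ with the functional $x\mapsto x(\phi)$, and a branch $\gamma$ with $\gamma[0,\infty)$. These functionals have norm one. Testing on finitely supported vectors shows that the map $\Gamma\to U_{JH'}$ is weak* continuous.

Let $X_d=\B(JH,\dots,JH)$, with $d$ factors, and let $X_0=\mathbb R$. For $1\le j\le d$ and $f\in JH'$, let $R_{j,f}:X_d\to X_{d-1}$ be the operator that sets the $j$th variable equal to $f$. Each $u\in X_d$ restricts to a continuous function on $\Gamma^d$. Define seminorms on $X_d$ by
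\[ \|u\|_\Gamma=\max_{t\in\Gamma^d}|u(t)|,\qquad \rho_m(u)=\sum_{j=1}^d\ \sum_{|\phi|<m}\|R_{j,\phi}u\| . \]

Two properties of $JH$ are needed. They are versions of Lemmas 16 and 14 of \cite{L1}, and both come straight from the definition of the norm.

\begin{lem}\label{bdry}
The linear span of the nodes and branches contains a boundary of $JH$.
\end{lem}

\begin{proof}
Let $W_m$ consist of the functionals $\sum_{|\phi|=m}\pm\gamma_\phi[m,n)$, where $\gamma_\phi$ passes through $\phi$ and $m<n\le\infty$. These lie in $U_{JH'}$ and are linear combinations of nodes and branches. The signs, the branches $\gamma_\phi$ and $n$ range over a compact space, and the functional depends weak* continuously on them. So $M_m(x)=\sup_{f\in W_m}|f(x)|$ is attained for each $x\in JH$. Moreover $\|x\|=\sup_mM_m(x)$ and $\lim_mM_m(x)=0$, since both hold for finitely supported $x$. Hence $\bigcup_mW_m$ is a boundary.
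\end{proof}

\begin{lem}\label{diag}
Let $t^1,\dots,t^r\in\Gamma^d$. Suppose that, for each $j$, the branches $t^1_j,\dots,t^r_j$ pass through distinct nodes of length $m$. Then
\[ \sum_{i=1}^r|u(t^i)|\le\|u\|+r\rho_m(u)\qquad(u\in X_d). \]
\end{lem}

\begin{proof}
Put $f^i_j=t^i_j[m,\infty)$ and $a_i=u(f^i_1,\dots,f^i_d)$. The difference $t^i_j-f^i_j$ is a sum of distinct nodes of length less than $m$. Changing one variable at a time, we get $|u(t^i)-a_i|\le\rho_m(u)$.

Independently for each $i$, choose $(\theta^i_1,\dots,\theta^i_d)\in\{-1,1\}^d$ uniformly among the vectors whose product is the sign of $a_i$ (taken as $1$ if $a_i=0$). The product of a nonempty proper subset of $\theta^i_1,\dots,\theta^i_d$ has mean zero. Expanding by multilinearity and using (\ref{signs}), we obtain
\[ \sum_i|a_i|=\mathbb E\,u\Big(\sum_i\theta^i_1f^i_1,\dots,\sum_i\theta^i_df^i_d\Big)\le\|u\|. \qedhere \]
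\end{proof}

The next lemma takes the place of the diagonal extractions. The function $h$ in it is an upper envelope, of the kind used by Pomper \cite{P} to represent the Krivine--Maurey types on $C(K)$. ``Almost all'' refers to the ultrafilter.

\begin{lem}\label{env}
Let $K$ be compact, let $(u_\alpha)_{\alpha\in A}$ be a family in $U_{C(K)}$, and let $\U$ be an ultrafilter on $A$. Put
\[ h(t)=\inf_V\,\lim_{\U}\,\sup_V|u_\alpha|\qquad(t\in K), \]
where $V$ runs over the open neighborhoods of $t$. Suppose that, for every $\ep>0$, $u_\alpha\to0$ along $\U$ uniformly on $\{h>\ep\}$. Then, given $A_1,A_2,\ldots\in\U$, there are $\alpha_n\in A_n$ with $\sum_n|u_{\alpha_n}|\le2$ on $K$.
\end{lem}

\begin{proof}
We choose the $\alpha_n$ one by one so that the function $g=\sum_{i\le n}|u_{\alpha_i}|$ always satisfies $\sup(g+h)<2$. This holds for $n=0$, as $0\le h\le1$. Suppose it holds for some $n$, and take $\ep>0$ with $g+h<2-2\ep$ on $K$.

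Since $g$ is continuous, every point has an open neighborhood $V$ with
\[ \sup_Vg+\lim_\U\sup_V|u_\alpha|<2-2\ep. \]
Finitely many of these cover $K$. So, for almost all $\alpha$, we have $g+|u_\alpha|<2-2\ep$ on $K$. By hypothesis we also have $\min(|u_\alpha|,h)\le\ep$ on $K$ for almost all $\alpha$. For any $\alpha\in A_{n+1}$ with both properties,
\[ g+|u_\alpha|+h=\max(g+|u_\alpha|,\,g+h)+\min(|u_\alpha|,h)<2-\ep , \]
and we take it as $\alpha_{n+1}$.
\end{proof}

\begin{thm}\label{JH}
Each $X_d$ is $c_0$-saturated. In particular, $JH\epten JH$ and all other finite injective tensor powers of $JH$ are $c_0$-saturated.
\end{thm}

\begin{proof}
For $d=0$ there is nothing to prove. Assume that $X_{d-1}$ is $c_0$-saturated, and suppose that $X_d$ has an infinite dimensional subspace $Z$ not containing $c_0$. Let $S$ be the unit sphere of $Z$. By Lemma \ref{ss}, the sets $\{u\in S:\|R_{j,f}u\|<\delta\}$, for $j\le d$, $f\in JH'$ and $\delta>0$, have the finite intersection property. Let $\U$ be an ultrafilter on $S$ containing all of them. Then
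\begin{equation}\label{null}
\lim_\U\|R_{j,f}u\|=0\qquad(1\le j\le d,\ f\in JH').
\end{equation}
In particular, $\lim_\U\rho_m(u)=0$ for each $m$.

By Lemmas \ref{prod} and \ref{bdry}, $Z$ has a boundary of functionals $u\mapsto u(f_1,\dots,f_d)$, with each $f_j$ a linear combination of nodes and branches. Expand such a functional by multilinearity. A term involving only branches is bounded by a multiple of $\|u\|_\Gamma$, and a term involving a node $\phi$ is bounded by a multiple of $\rho_{|\phi|+1}(u)$. So Lemma \ref{thick} applies to $q_k=\|\cdot\|_\Gamma+\rho_k$, and gives $C$ and $k$ with
\begin{equation}\label{norm}
\|u\|\le C\big(\|u\|_\Gamma+\rho_k(u)\big)\qquad(u\in Z).
\end{equation}

We now check the hypothesis of Lemma \ref{env} for the family $(u|_{\Gamma^d})_{u\in S}$ and its envelope $h$. Fix $\ep>0$. Let $t^1,\dots,t^r$ be points of $\{h>\ep\}$, no two of which agree in any coordinate. Choose $m$ so that, in each coordinate, they pass through distinct nodes of length $m$. Let $V_i$ be the open set of points of $\Gamma^d$ that pass, in each coordinate, through the same node of length $m$ as $t^i$. Lemma \ref{diag} applies to any choice of one point from each $V_i$. Therefore
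\[ r\ep\le\sum_{i=1}^rh(t^i)\le\lim_\U\sum_{i=1}^r\sup_{V_i}|u|\le\lim_\U\big(1+r\rho_m(u)\big)=1 . \]
As $r$ is bounded, we may take the family $t^1,\dots,t^r$ to be maximal. Then every $t\in\{h>\ep\}$ agrees with some $t^i$ in some coordinate $j$, so that
\[ |u(t)|\le\max_{i,j}\|R_{j,t^i_j}u\|\qquad(u\in S). \]
By (\ref{null}), $u\to0$ along $\U$ uniformly on $\{h>\ep\}$, as required.

Apply Lemma \ref{env} with $A_n=\{u\in S:\rho_k(u)\le2^{-n}\}\in\U$. We obtain unit vectors $u_n\in Z$ with $\rho_k(u_n)\le2^{-n}$ and $\sum_n|u_n|\le2$ on $\Gamma^d$. By (\ref{norm}),
\[ \Big\|\sum_{i\le n}\pm u_i\Big\|\le3C \]
for all $n$ and all signs. By (BP), $\sum u_n$ converges. This is impossible, since $\|u_n\|=1$.
\end{proof}

Hagler obtained the case $d=1$ from a stronger fact: in $JH$, every normalized weakly null sequence has a subsequence equivalent to the unit vector basis of $c_0$. Leung \cite{L2} later showed that this fails in $JH\epten JH$. There is no conflict with the proof above, which selects among tensors satisfying (\ref{null}), a condition stronger than weak convergence to zero when $d=2$.

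\begin{thebibliography}{99}

\bibitem{C} R. M. Causey, {\em Subprojectivity of projective tensor products of Banach spaces of continuous functions}, arXiv:2012.13440.

\bibitem{E} J. Elton, {\em Extremely weakly unconditionally convergent series}, Israel J. Math. {\bf 40} (1981), 255--258.

\bibitem{F1} V. P. Fonf, {\em Polyhedral Banach spaces}, Mat. Zametki {\bf 30} (1981), 627--634.

\bibitem{F2} V. P. Fonf, {\em Weakly extremal properties of Banach spaces}, Mat. Zametki {\bf 45} (1989), no.~6, 83--92.

\bibitem{H} J. Hagler, {\em A counterexample to several questions about Banach spaces}, Studia Math. {\bf 60} (1977), 289--308.

\bibitem{L1} D. H. Leung, {\em Some stability properties of $c_0$-saturated spaces}, Math. Proc. Cambridge Philos. Soc. {\bf 118} (1995), 287--301. Numbering follows arXiv:math/9306210.

\bibitem{L2} D. H. Leung, {\em Property (u) in $JH\epten JH$}, arXiv:math/9603207.

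\bibitem{LT} J. Lindenstrauss and L. Tzafriri, ``Classical Banach Spaces I'', Springer-Verlag, Berlin, 1977.

\bibitem{P} M. Pomper, {\em Types over $C(K)$ spaces}, J. Aust. Math. Soc. {\bf 77} (2004), 17--28.

\bibitem{V} L. Vesel\'y, {\em Boundary of polyhedral spaces: an alternative proof}, Extracta Math. {\bf 15} (2000), 213--217.

\end{thebibliography}
\end{document}
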